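\documentclass[12pt]{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\integ}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{\vspace*{-1.5cm} A short proof of the asymptotic Mehta-Ramanathan theorem for direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

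\begin{document}

\maketitle

\noindent\textbf{Abstract.}
By a theorem of Finski, the asymptotic distribution of the Harder-Narasimhan slopes of the direct images of high powers of a line bundle can be computed on general curves of high degree in the base.
We give a short proof of this theorem in its full generality.
The proof rests on one inequality, which bounds the slopes of all the direct images by those of a single one, with a constant that does not depend on the curve.

\tableofcontents

\section{Introduction}\label{sect_intro}

Let $X$ be an irreducible complex projective variety, $B$ a projective manifold of dimension $m \geq 2$, and $\pi : X \to B$ a flat surjective morphism whose general fiber is irreducible.
For a line bundle $L$ on $X$, we put $\E_k := \pi_* L^k$ and $N_k := \rk \E_k$.
The sheaves $\E_k$ are torsion-free.
As in \cite{Fin}, the only assumption on $L$ is that $N_k > 0$ for all large $k$.
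This note compares the Harder-Narasimhan slopes of $\E_k$ with those of its restrictions to curves, as $k \to \infty$.

When the base is a curve, the limiting distribution of the slopes was constructed by Chen \cite{ChenHN}, \cite{ChenFujita}, see also Boucksom-Chen \cite{BC}.
It plays a role in the work of Codogni-Patakfalvi \cite{CP} and Xu-Zhuang \cite{XZ} on the CM line bundle.
Finski \cite{Fin} extended the construction to bases of any dimension and showed that the result is determined by general curves.

To state his theorem, fix very ample line bundles $H_1, \ldots, H_{m-1}$ on $B$ and measure degrees against $H_1 \cdots H_{m-1}$.
For a torsion-free coherent sheaf $\E$ on $B$, let $\mu_1(\E) \geq \cdots \geq \mu_{\rk \E}(\E)$ be its Harder-Narasimhan slopes, each repeated according to the rank of its graded piece.
Given $l = (l_1, \ldots, l_{m-1}) \in (\nat^*)^{m-1}$, let $C$ be the intersection of general members of the linear systems $|H_i^{l_i}|$.
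We call $C$ a \textit{general curve of multidegree $l$}.
The slopes of $\E|_C$ are the same for all such curves, by the existence of relative Harder-Narasimhan filtrations \cite[Theorem 2.3.2]{HL}.
We set
\begin{equation}
	\mu_i^l(\E) := \frac{\mu_i(\E|_C)}{l_1 \cdots l_{m-1}},
	\qquad
	\mu_i^{\infty}(\E) := \mu_i(\E).
\end{equation}
For $l$ finite or equal to $\infty$, and $k$ large, consider the probability measures
\begin{equation}
	\eta_{k, l} := \frac{1}{N_k} \sum_{i = 1}^{N_k} \delta \Big[ \frac{\mu_i^l(\E_k)}{k} \Big],
\end{equation}
where $\delta[x]$ denotes the unit mass at $x$.
The following is the main result of \cite{Fin}.

\begin{thm}[{Finski \cite[Theorem 1.3]{Fin}}]\label{thm_main}
	As $k \to \infty$, the measures $\eta_{k, l}$ and $\eta_{k, \infty}$ have vague limits $\eta_l^{HN|C}$ and $\eta^{HN}$, and the numbers $\mu_1^l(\E_k)/k$ and $\mu_1(\E_k)/k$ have finite limits $\eta_{\max, l}^{HN|C}$ and $\eta_{\max}^{HN}$.
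	As $l \to \infty$, that is, as $\min_i l_i \to \infty$,
	\begin{equation}
		\eta_l^{HN|C} \to \eta^{HN} \quad \text{vaguely},
		\qquad
		\eta_{\max, l}^{HN|C} \to \eta_{\max}^{HN}.
	\end{equation}
\end{thm}

The first sentence of the theorem is established separately in \cite{Fin}, where the limits are also shown to have mass one.
We will not use those results, since the existence of the limits comes out of our argument.

For fixed $k$, the Mehta-Ramanathan theorem gives $\mu_i^l(\E_k) = \mu_i(\E_k)$ when $l$ is large, but how large depends on $k$.
The problem is to exchange the two limits.
We do so by means of the next result.
Note that replacing $L$ by $L \otimes \pi^* H_1^a$ translates all the numbers $\mu_i^l(\E_k)/k$ by one and the same constant, so it does not affect Theorem \ref{thm_main}.
We refer to this operation as \textit{twisting} $L$.

\begin{thm}\label{thm_unif}
	After twisting $L$, there are $\kappa, c \in \nat$ such that $\liminf_{k \to \infty} N_k / k^{\kappa} > 0$ and the following holds.
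	For all $j, d, k \in \nat^*$ with $k \leq jd$, we have $N_k \leq j^{\kappa} N_{d + c}$, and for every $l$, finite or equal to $\infty$,
	\begin{equation}\label{eq_unif}
		\mu_i^l(\E_k) \leq j \cdot \Big( \mu^l_{\lceil i / j^{\kappa} \rceil}(\E_{d + c}) + 1 \Big),
		\qquad i = 1, \ldots, N_k.
	\end{equation}
\end{thm}

To see how this is used, take $i = 1$ and let $k \to \infty$. We get
\begin{equation}
	\eta_{\max}^{HN} \leq \eta_{\max, l}^{HN|C} \leq \frac{\mu_1^l(\E_{d + c}) + 1}{d},
\end{equation}
where the first inequality holds because subsheaves restrict to subsheaves.
Only one sheaf appears on the right, so the Mehta-Ramanathan theorem applies to it.
Letting $l \to \infty$ and then $d \to \infty$ settles the maximal slopes.
The same lines, applied to $\sum_i (\mu_i^l(\E_k)/k - t)_+$, settle the measures.

We now compare the two proofs.
The argument of \cite{Fin} goes through the theory of submultiplicative filtrations \cite{ChenHN}, \cite{BC} and their approximation by finitely generated ones \cite{KK}, \cite{BoJ}, which has to be controlled uniformly in $l$.
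It also needs a subadditivity theorem in $l$ based on the work of Shatz \cite{Shatz}, a Baire category argument to pass curves of all degrees through one point, and a concavity property of the limiting measures to treat the maximal slopes.
None of these steps appears here.
We keep from \cite{Fin} the Mehta-Ramanathan theorem and the test functions $(x - t)_+$.
Our other tools are resolution and flattening, Kawamata-Viehweg vanishing, and Fujita's semipositivity theorem over a curve.

The idea behind Theorem \ref{thm_unif} is to take a $j$-th root of a piece of the Harder-Narasimhan filtration by means of a multiplier ideal.
Uniform approximation by multiplier ideals goes back to Demailly-Ein-Lazarsfeld \cite{DEL}, and the closest precedent we know is the uniform Fujita approximation of Blum-Jonsson \cite[\S 5]{BJ} for filtrations given by valuations.
Semipositivity is used to bound Harder-Narasimhan slopes in \cite{CP}, \cite{XZ}.
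Its advantage for us is that it loses nothing in terms of the genus of $C$, which grows with $l$.

Section \ref{sect_curve} proves the basic inequality over a curve.
Section \ref{sect_big} replaces $(X, L)$ by a big line bundle on a manifold.
Theorem \ref{thm_unif} is proved in Section \ref{sect_unif}, and Theorem \ref{thm_main} in Section \ref{sect_limit}.

\textbf{Notation}.
We work in the algebraic category, manifolds are connected, and $x_+ := \max\{x, 0\}$.
We write $n(\E, t)$ for the number of indices $i$ with $\mu_i(\E) \geq t$, and define $n^l(\E, t)$ in the same way from $\mu_i^l(\E)$.
The number $n(\E, t)$ is the largest rank of a subsheaf of $\E$ all of whose slopes are at least $t$.
As an injection of sheaves remains injective on a general curve,
\begin{equation}\label{eq_monot}
	\E' \into \E \quad \text{implies} \quad n^l(\E', t) \leq n^l(\E, t).
\end{equation}

\section{Slopes of adjoint direct images over a curve}\label{sect_curve}

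In this section we bound the slopes of the direct image of any multiple of a line bundle by those of a single adjoint bundle.
Line bundles are written additively here.

\begin{prop}\label{prop_curve}
	Let $f : Y \to C$ be a surjective morphism with connected fibers from a projective manifold of dimension $\kappa + 1$ to a smooth curve, and let $A$ be very ample on $Y$.
	For any line bundle $M$ on $Y$, $j \in \nat^*$ and $t \in \integ$, we have
	\begin{equation}
		n \big( f_* (jM), jt \big) \leq j^{\kappa} \cdot n \big( f_* (K_{Y/C} + M + (\kappa + 1) A), t \big).
	\end{equation}
\end{prop}

The proof has two ingredients.
The first is a standard form of Fujita's semipositivity theorem.
Recall that a vector bundle on a smooth complex projective curve is nef exactly when all its Harder-Narasimhan slopes are non-negative \cite[Theorem 6.4.15]{Laz}.

\begin{thm}[{\cite[Lemma 2.3]{VZ}}]\label{thm_fujita}
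	Let $f : Y \to C$ be as above, $N$ a line bundle on $Y$, $\Gamma$ an effective divisor with simple normal crossing support, and $j \in \nat^*$.
	If $jN - \Gamma$ is a quotient of the pull-back of a nef vector bundle on $C$, then $f_*(K_{Y/C} + N - \lfloor \Gamma / j \rfloor)$ is nef.
\end{thm}

The second is a count of sections on the fiber.

\begin{lem}\label{lem_count}
	Let $Z$ be a projective manifold of dimension $n$, and let $A$ be a big and globally generated line bundle on $Z$.
	For any line bundle $N$ on $Z$ and $j \in \nat^*$,
	\begin{equation}
		h^0(Z, jN) \leq j^n \cdot h^0 \big( Z, K_Z + N + (n + 1) A \big).
	\end{equation}
\end{lem}

\begin{proof}
	We slice by a divisor, as in the construction of Okounkov bodies \cite{LM}, and argue by induction on $n$.
	The case $n = 0$ is trivial.
	If $n = 1$, we may assume $\deg N \geq 0$.
	Then $h^0(jN) \leq j \deg N + 1$, while $h^0(K_Z + N + 2A) \geq \deg N + 1$ by Riemann-Roch.

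	Let $n \geq 2$.
	By Bertini's theorem, there is a smooth connected $H \in |A|$.
	For a line bundle $G$, let $r(G)$ be the rank of the restriction map $H^0(Z, G) \to H^0(H, G)$.
	Filtering sections by their order of vanishing along $H$ gives $h^0(G) = \sum_{a \geq 0} r(G - aA)$.
	Multiplying by a section of $A$ that is nonzero on $H$ gives $r(G - A) \leq r(G)$.
	Grouping the terms $j$ at a time, we obtain
	\begin{equation}
		h^0(jN) \leq j \sum_{a \geq 0} r \big( j(N - aA) \big).
	\end{equation}
	It is therefore enough to prove that, for every line bundle $N$,
	\begin{equation}\label{eq_restr_count}
		r(jN) \leq j^{n - 1} \cdot r \big( K_Z + N + (n + 1) A \big).
	\end{equation}

	We may assume that $r(jN) > 0$.
	Take a log resolution $\rho : Z' \to Z$ of $|jN|$ and $H$, and let $H'$ be the strict transform of $H$.
	Thus $\rho^* |jN| = |P| + \Gamma$, where $|P|$ is free, $\Gamma + H'$ has simple normal crossing support, and $H'$ is not a component of $\Gamma$.
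	Put $N' := \rho^* N - \lfloor \Gamma / j \rfloor$ and $A' := \rho^* A$.
	Sections of $jN$ vanish along $\Gamma$, so they define sections of $jN'$.
	By this and the induction hypothesis on $H'$,
	\begin{equation}\label{eq_induct}
		r(jN) \leq h^0(H', jN') \leq j^{n - 1} \cdot h^0(H', K_{H'} + N' + nA').
	\end{equation}
	Numerically, $N' + nA'$ is the sum of the nef and big $\rat$-divisor $P/j + nA'$ and the fractional part of $\Gamma / j$.
	Kawamata-Viehweg vanishing \cite[Theorem 9.1.18]{Laz} gives $H^1(Z', K_{Z'} + N' + nA') = 0$.
	So every section of $K_{H'} + N' + nA'$ extends to a section of $K_{Z'} + H' + N' + nA'$.
	The divisor $\rho^* H - H' + \lfloor \Gamma / j \rfloor$ is effective and does not contain $H'$.
	Multiplication by its equation defines an injection
	\begin{align*}
		H^0(Z', K_{Z'} + H' + N' + nA')
		& \into
		H^0 \big( Z', K_{Z'} + \rho^*(N + (n + 1) A) \big)
		\\
		& =
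		H^0 \big( Z, K_Z + N + (n + 1) A \big),
	\end{align*}
	under which a section vanishes on $H'$ if and only if its image vanishes on $H$.
	Hence the last dimension in (\ref{eq_induct}) is at most $r(K_Z + N + (n + 1) A)$, which proves (\ref{eq_restr_count}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_curve}]
	Subtracting $t$ fibers from $M$, we may assume that $t = 0$.
	Let $\F \subset f_*(jM)$ be the part of the Harder-Narasimhan filtration with non-negative slopes.
	It is nef of rank $n(f_*(jM), 0)$, and we may assume that it is nonzero.
	Take a log resolution $\rho : Y' \to Y$ of the base ideal of $f^* \F \to jM$, and put $f' := f \circ \rho$.
	We get a surjection from $f'^* \F$ onto $j \rho^* M - \Gamma$, where $\Gamma$ is effective with simple normal crossing support.
	Let $N := \rho^* M - \lfloor \Gamma / j \rfloor$ and
	\begin{equation}
		\mathscr{W} := f'_* \big( K_{Y'/C} + N + (\kappa + 1) \rho^* A \big) \subset f_* \big( K_{Y/C} + M + (\kappa + 1) A \big).
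	\end{equation}
	Since $A$ is globally generated, $j \rho^*(M + (\kappa + 1) A) - \Gamma$ is a quotient of a direct sum of copies of $f'^* \F$.
	By Theorem \ref{thm_fujita}, $\mathscr{W}$ is nef.
	On the other hand, $\F \subset f'_*(jN)$, so Lemma \ref{lem_count} on a general fiber of $f'$ gives $\rk \F \leq j^{\kappa} \rk \mathscr{W}$.
	The proposition follows.
\end{proof}

\section{Reduction to a big line bundle on a manifold}\label{sect_big}

Here we show that, up to a bounded shift of the index, the sheaves $\E_k$ are squeezed between direct images of powers of a big line bundle on a manifold.
If $X$ is smooth and $L$ is relatively big, one can take $Y = X$ and $M = L$ below.
In general we use an equidimensional model of the Iitaka fibration, which is a standard device.

\begin{prop}\label{prop_big}
	After twisting $L$, the following hold.
	\begin{enumerate}
		\item[a)] There is $k_0 \in \nat^*$ with $H^0(X, L^k) \neq 0$ for all $k \geq k_0$. In particular, $\E_k \into \E_{k'}$ whenever $k' \geq k + k_0$.
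		\item[b)] There are a projective manifold $Y$, a surjective morphism $f : Y \to B$ with connected fibers, a big line bundle $M$ on $Y$, and $p, q \in \nat^*$, such that for all $k \in \nat^*$ we have injections
		\begin{equation}\label{eq_squeeze}
			\E_{pk} \into f_* M^k \into \E_{pk + q}.
		\end{equation}
	\end{enumerate}
\end{prop}

\begin{proof}
	The ratios of two rational sections of the same sheaf $\E_k$, $k \in \nat^*$, form a field $F$ with $\comp(B) \subset F \subset \comp(X)$.
	It is finitely generated over $\comp$ and is unchanged by twisting.
	By twisting $L$, we can clear the poles of any finite set of rational sections.
	We may thus assume that two coprime powers of $L$ have nonzero sections, which gives a), and that
	\begin{equation}\label{eq_ratio}
		\text{every element of $F$ is a ratio of two global sections of a power of $L$.}
	\end{equation}

	Choose a projective model of $F$ mapping to $B$, and resolve the rational map from $X$ to it.
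	By the flattening theorem \cite[Th\'eor\`eme 5.2.2]{RG}, the strict transform of this morphism becomes flat after a blow-up of the target.
	Resolving the target and then normalizing the source, we obtain
	\begin{equation}
		X \xleftarrow{\ \nu \ } X' \xrightarrow{\ g \ } Y \xrightarrow{\ f \ } B,
		\qquad
		\pi \circ \nu = f \circ g,
	\end{equation}
	where $Y$ is a projective manifold with function field $F$, $X'$ is normal and projective, $\nu$ is birational, and $g$ is surjective and equidimensional.
	The general fiber of $f$ is dominated by that of $\pi$, so it is irreducible.
	As $B$ is normal, all fibers of $f$ are connected.

	Fix a nonzero $s \in H^0(X, L^p)$ for some $p \in \nat^*$, and let $D$ be the divisor of $\nu^* s$.
	Define an effective $\rat$-divisor $\Delta$ on $Y$ by giving each prime divisor $P$ the coefficient
	\begin{equation}
		\min \Big\{ \frac{\ord_Q D}{\ord_Q g^* P} : Q \text{ is a component of } g^* P \Big\}.
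	\end{equation}
	After replacing $s$ by a power, we may assume that $\Delta$ is integral, and we let $M := \OO_Y(\Delta)$.
	Since $g$ is equidimensional, every prime divisor of $X'$ maps onto $Y$ or onto a prime divisor of $Y$.
	So for a nonzero $h \in F$ and over any open subset of $B$, we have $\operatorname{div}(h) + k \Delta \geq 0$ if and only if $g^* \operatorname{div}(h) + k D \geq 0$.
	In other words,
	\begin{equation}\label{eq_descr}
		f_* M^k \simeq \big\{ u \in (\pi \circ \nu)_* \nu^* L^{pk} : u / s^k \in F \big\}.
	\end{equation}
	This gives the first injection in (\ref{eq_squeeze}).
	By (\ref{eq_ratio}), ratios of global sections of some power of $M$ then generate $\comp(Y)$, so $M$ is big.

	If $X$ is normal, the first injection is an isomorphism by (\ref{eq_descr}).
	In general, consider the coherent sheaf $\QQ := \nu_* \OO_{X'} / \OO_X$.
	For a nonzero global section $\beta$ of a positive power of $L$, let $\QQ_{\beta} \subset \QQ$ be the subsheaf killed by $\beta$.
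	We have $\QQ_{\beta} + \QQ_{\beta'} \subset \QQ_{\beta \beta'}$.
	By noetherianity, there is a nonzero $\sigma \in H^0(X, L^q)$, for some $q$, such that $\QQ_{\sigma}$ contains every $\QQ_{\beta}$.
	Let $u$ be a local section of the right-hand side of (\ref{eq_descr}).
	By (\ref{eq_ratio}), we can write $\beta u = \alpha s^k$ with $\alpha$ and $\beta \neq 0$ global sections of a power of $L$.
	The class of $u$ in $\QQ \otimes L^{pk}$ is thus killed by $\beta$, and hence by $\sigma$.
	So $u \mapsto \sigma u$ is an injection of $f_* M^k$ into $\E_{pk + q}$.
\end{proof}

\section{General curves and the uniform bound on slopes}\label{sect_unif}

We now prove Theorem \ref{thm_unif} by applying Proposition \ref{prop_curve} over general curves of $B$.
The case $l = \infty$ will follow from the classical restriction theorem, which we use in the same form as \cite[Theorem 6.1]{Fin}.

\begin{thm}[{Mehta-Ramanathan \cite[Theorem 6.1]{MR}, Langer \cite[Corollary 5.4]{Lan04}}]\label{thm_mr}
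	A semistable torsion-free sheaf $\E$ on $B$ remains semistable on a general curve of multidegree $l$, provided that $\min_i l_i$ is large enough.
\end{thm}

\begin{rem}
	Langer's result concerns one hypersurface at a time: for $l_1$ large, the restriction of $\E$ to a general member of $|H_1^{l_1}|$ is semistable with respect to $H_2, \ldots, H_{m - 1}$.
	For completeness, we recall the standard passage to all large multidegrees, cf. \cite{MR}, \cite[Appendix A]{Lan26}.
	By iteration and openness of semistability, there are $a_i$ such that the conclusion holds whenever $l_i \in \{a_i, a_i + 1\}$ for all $i$.
	Every integer $l_i \geq a_i^2$ is a sum of terms equal to $a_i$ or $a_i + 1$.
	So it suffices to check that good multidegrees can be added in one coordinate, the others being fixed.
	Take general curves $C', C''$ of the two multidegrees on a common complete intersection surface, and blow up the base points of a general pencil containing $C' + C''$.
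	A subbundle destabilizing $\E$ on the generic fiber would extend to a saturated subsheaf $\F$ of the pull-back of $\E$.
	Its degree on that fiber equals $\deg \F|_{C'} + \deg \F|_{C''}$, so it would destabilize $\E|_{C'}$ or $\E|_{C''}$.
	One concludes by openness.
\end{rem}

Applying Theorem \ref{thm_mr} to the graded pieces of the Harder-Narasimhan filtration of any torsion-free sheaf $\E$, we get
\begin{equation}\label{eq_mr}
	\mu_i^l(\E) = \mu_i^{\infty}(\E) \quad \text{for all $i$, once $\min\{l_1, \ldots, l_{m-1}\}$ is large in terms of $\E$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_unif}]
	We use the notation of Proposition \ref{prop_big} and put $\kappa := \dim Y - m$.
	Since $M$ is big, $\rk f_* M^k$ is at least a positive multiple of $k^{\kappa}$ for large $k$.
	By Proposition \ref{prop_big}, the same is true of $N_k$.

	Fix a very ample line bundle $A$ on $Y$, and let $T := K_{Y/B} \otimes A^{\kappa + 1}$.
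	By Kodaira's lemma \cite[Proposition 2.2.6]{Laz}, there is an injection $T \into M^a$ for some $a \in \nat^*$.
	We define
	\begin{equation}
		c := p(a + 1) + q + 2 k_0,
	\end{equation}
	which does not involve $l$.
	Given $k \leq jd$, let $b := \lceil (d + k_0) / p \rceil$.
	Then $pjb \geq k + k_0$ and $p(a + b) + q + k_0 \leq d + c$, so Proposition \ref{prop_big} provides injections
	\begin{equation}\label{eq_two_inj}
		\E_k \into f_* M^{jb},
		\qquad
		f_* (T \otimes M^b) \into f_* M^{a + b} \into \E_{d + c}.
	\end{equation}

	Let $C$ be a general curve of multidegree $l$, and let $f_C : Y_C \to C$ be the restriction of $f$ over $C$.
	By Bertini's theorem, $Y_C$ is smooth of dimension $\kappa + 1$.
	It is connected because $C$ and the fibers of $f$ are, and $K_{Y_C / C} = K_{Y/B}|_{Y_C}$ by adjunction.
	Moreover, for any given line bundle $G$ on $Y$ and $C$ general,
	\begin{equation}\label{eq_base_change}
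		(f_* G)|_C \simeq f_{C *} (G|_{Y_C}).
	\end{equation}
	Indeed, the equation of a general very ample divisor on $B$ is a non-zero-divisor on $\OO_Y$ and on $R^1 f_* G$.
	The long exact sequence of direct images then shows that $f_* G$ commutes with restriction to this divisor, and we repeat this $m - 1$ times.

	Let $t \in \integ$.
	We apply Proposition \ref{prop_curve} to $f_C$, the line bundle $M^b|_{Y_C}$ and the integer $t \, l_1 \cdots l_{m - 1}$.
	Together with (\ref{eq_monot}), (\ref{eq_two_inj}) and (\ref{eq_base_change}), it yields
	\begin{equation}\label{eq_count_final}
		n^l(\E_k, jt)
		\leq
		n^l(f_* M^{jb}, jt)
		\leq
		j^{\kappa} n^l \big( f_*(T \otimes M^b), t \big)
		\leq
		j^{\kappa} n^l(\E_{d + c}, t).
	\end{equation}
	For $t$ very negative, this reads $N_k \leq j^{\kappa} N_{d + c}$.
	For $t = \lfloor \mu_i^l(\E_k) / j \rfloor$, the left-hand side is at least $i$.
	Hence at least $\lceil i / j^{\kappa} \rceil$ of the numbers $\mu^l_{\bullet}(\E_{d + c})$ are $\geq t$, which proves (\ref{eq_unif}) for finite $l$.
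	The case $l = \infty$ follows by applying (\ref{eq_mr}) to $\E_k$ and $\E_{d + c}$.
\end{proof}

\section{Exchange of the two limits}\label{sect_limit}

It remains to deduce Theorem \ref{thm_main} from Theorem \ref{thm_unif}.
The measures and the maximal slopes are handled by the same argument.

\begin{proof}[Proof of Theorem \ref{thm_main}]
	We twist $L$ as in Proposition \ref{prop_big}.
	For $t \in \real$ and $l$ finite or equal to $\infty$, let
	\begin{equation}
		v_k := \frac{N_k}{k^{\kappa}},
		\qquad
		\Phi_k^l(t) := \frac{1}{k^{\kappa}} \sum_{i = 1}^{N_k} \Big( \frac{\mu_i^l(\E_k)}{k} - t \Big)_+.
	\end{equation}
	Fix $d$, put $e := d + c$, and apply Theorem \ref{thm_unif} with $j = \lceil k / d \rceil$.
	As $k \to \infty$, we have $j / k \to 1 / d$.
	First, we get $\limsup_k v_k \leq (e/d)^{\kappa} v_e$.
	This holds for every $d$, so $\limsup v_k$ is finite and at most $\liminf v_k$.
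	Hence $v_k$ has a limit $v \in \, ]0, +\infty[$.
	Next, the index $\lceil i / j^{\kappa} \rceil$ in (\ref{eq_unif}) takes each value at most $j^{\kappa}$ times, so
	\begin{align}
		\limsup_{k \to \infty} \frac{\mu_1^l(\E_k)}{k}
		& \leq
		\frac{e}{d} \cdot \frac{\mu_1^l(\E_e)}{e} + \frac{1}{d},
		\\
		\limsup_{k \to \infty} \Phi_k^l(t)
		& \leq
		\frac{1}{d^{\kappa}} \sum_{i = 1}^{N_e} \Big( \frac{\mu_i^l(\E_e) + 1}{d} - t \Big)_+
		\leq
		\Big( \frac{e}{d} \Big)^{\kappa + 1} \Phi_e^l(t) + \frac{(1 + c |t|) N_e}{d^{\kappa + 1}}.
	\end{align}

	Let $x_k^l$ stand either for $\mu_1^l(\E_k) / k$ or for $\Phi_k^l(t)$, with $t$ fixed.
	In both cases we have shown that
	\begin{equation}\label{eq_almost_monot}
		\limsup_{k \to \infty} x_k^l \leq \theta_d \, x_{d + c}^l + \epsilon_d,
	\end{equation}
	where $\theta_d \to 1$ and $\epsilon_d \to 0$ as $d \to \infty$, and neither depends on $l$.
	Also $x_k^l \geq 0$ for $k \geq k_0$, because $\E_k$ has a nonzero section.
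	Taking the lower limit in $d$ in (\ref{eq_almost_monot}), we see that $x^l := \lim_k x_k^l$ exists and is finite.

	For a torsion-free sheaf $\E$, on $B$ or on a curve,
	\begin{equation}
		\mu_1(\E) = \max_{0 \neq \F \subset \E} \frac{\deg \F}{\rk \F},
		\qquad
		\sum_i \big( \mu_i(\E) - s \big)_+ = \max_{\F \subset \E} \big( \deg \F - s \rk \F \big).
	\end{equation}
	Restricting a subsheaf to a general curve preserves its rank and multiplies its degree by $l_1 \cdots l_{m - 1}$.
	Therefore $x_k^{\infty} \leq x_k^l$.
	Combining this with (\ref{eq_almost_monot}), and with (\ref{eq_mr}) for the single sheaf $\E_{d + c}$, we obtain
	\begin{equation}
		x^{\infty}
		\leq
		\liminf_{l \to \infty} x^l
		\leq
		\limsup_{l \to \infty} x^l
		\leq
		\theta_d \, x_{d + c}^{\infty} + \epsilon_d.
	\end{equation}
	The right-hand side tends to $x^{\infty}$ as $d \to \infty$, so $x^l \to x^{\infty}$ as $l \to \infty$.

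	This proves the assertions on the maximal slopes.
	It also shows that $\Phi_k^l$ converges pointwise to a function $\Phi^l$ as $k \to \infty$, and that $\Phi^l$ converges pointwise to $\Phi^{\infty}$ as $l \to \infty$.
	If $\phi$ is smooth with compact support, then $\phi(x) = \int (x - t)_+ \phi''(t) \, dt$, and so
	\begin{equation}
		\int \phi \, d \eta_{k, l} = \frac{1}{v_k} \int \Phi_k^l(t) \, \phi''(t) \, dt.
	\end{equation}
	The functions $\Phi_k^l$ and $\Phi^l$ are non-negative and non-increasing.
	On the support of $\phi$ they are thus bounded by their value at one point, and dominated convergence applies, first in $k$ and then in $l$.
	All the measures involved have mass at most one, so smooth test functions suffice to check vague convergence.
	Hence $\eta_{k, l}$ converges vaguely as $k \to \infty$, and $\eta_l^{HN|C}$ converges vaguely to $\eta^{HN}$ as $l \to \infty$.
\end{proof}

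\begin{rem}
	For relatively ample $L$, the analogous statement for the minimal slopes is given in \cite[Remark 1.4]{Fin}.
	Its proof there is already short, and we recall it.
	There is $k_1$ such that $\E_k \otimes \E_{k'} \to \E_{k + k'}$ is surjective for $k, k' \geq k_1$.
	Minimal slopes on a curve add under tensor products and do not decrease under quotients.
	So $\mu_{\min}^l(\E_k) := \mu_{N_k}^l(\E_k)$ is superadditive in $k \geq k_1$ for finite $l$, and by (\ref{eq_mr}) also for $l = \infty$.
	By Fekete's lemma, $y^l := \lim_k \mu_{\min}^l(\E_k) / k$ exists and equals the supremum over $k \geq k_1$.
	Quotients restrict to quotients, so $\mu_{\min}^l(\E_d) / d \leq y^l \leq y^{\infty}$ for $d \geq k_1$.
	Letting $l \to \infty$ with (\ref{eq_mr}), and then $d \to \infty$, gives $y^l \to y^{\infty}$.
\end{rem}

\end{document}
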